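\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.\ }}{\par\smallskip}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Set-pair systems and the\\ Szemer\'edi--Petruska conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ be a $k$-uniform hypergraph with covering number $t$ and no isolated vertices. It is called $\tau$-critical if the deletion of any edge lowers the covering number. The best possible inequality
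$$
|V(\cH)|\leq \binom{t+k-2}{k-1}+t+k-2
$$
is proved for such hypergraphs when $k=3$ and $t$ is arbitrary, and when $k\geq 4$ and $t\geq t_0(k)$. All cases of equality are determined. The first result is the 1972 conjecture of Szemer\'edi and Petruska. The second answers a question of Tuza for large $t$, and uses a stability version of Bollob\'as' set-pair theorem.
\end{abstract}
\footnotetext{Keywords. Bollob\'as' Theorem, $\tau$-critical hypergraph, stability.

2020 Mathematics Subject Classification: 05D05, 05D15, 05C65}

\section{Introduction}

A {\em $k$-graph} is a finite family $\cF$ of $k$-element sets, called {\em edges}. Its vertex set $V(\cF)$ is the union of the edges, so there are no isolated vertices. A {\em cover} is a set meeting every edge, and $\tau(\cF)$ is the least size of a cover. We abbreviate $E\cup\{x\}$ and $E\setminus\{x\}$ to $E+x$ and $E-x$.

\begin{definition}
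Pairs of finite sets $(A_i,B_i)$, $1\leq i\leq m$, form a {\em Bollob\'as system} if $A_i\cap B_j=\emptyset$ holds exactly for $i=j$. An $r$-graph $\cG$ is {\em $b$-separated} if for every $A\in\cG$ there is a set $B_A$ of at most $b$ elements which is disjoint from $A$ and meets all other edges of $\cG$.
\end{definition}

Thus the separated $r$-graphs are the first halves of Bollob\'as systems. Their size is governed by the following theorem from 1965.

\begin{thm}[\cite{B}]\label{Boll}
Every Bollob\'as system satisfies
$$
\sum_{i=1}^m\binom{|A_i|+|B_i|}{|A_i|}^{-1}\leq 1.
$$
In particular a $b$-separated $r$-graph has at most $\binom{r+b}{r}$ edges.
\end{thm}

For the many variants of this result see Heged\"us and Frankl \cite{HF}, who showed that for skew systems on $n$ points the best bound is $n+1$ instead of $1$. We are concerned with a classical application of set-pairs in which the number of points is itself the unknown.

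\begin{definition}
A $k$-graph is {\em $\tau$-critical} if the removal of any edge decreases $\tau$. For $t\geq 1$ let $v(k,t)$ be the maximum of $|V(\cH)|$ over all $\tau$-critical $k$-graphs $\cH$ with $\tau(\cH)=t$.
\end{definition}

Such an $\cH$ is $(t-1)$-separated, and Theorem \ref{Boll} gives the exact maximum of its number of edges. The number of vertices has proved much harder to bound. Erd\H{o}s and Gallai \cite{EG} showed that $v(2,t)=2t$.

For an $r$-graph $\cG$ let $\cG^+$ be the $(r+1)$-graph obtained by giving each edge a new vertex of its own. Then $\tau(\cG^+)=\tau(\cG)$, and the number of vertices of $\cG^+$ is
$$
\varphi(\cG):=|\cG|+|V(\cG)|.
$$

\begin{example}[\cite{SP}, \cite{GLT}]\label{ex}
Let $\cG$ consist of all $(k-1)$-subsets of a $(t+k-2)$-element set. Then $\cG^+$ is $\tau$-critical with covering number $t$. Hence
\begin{equation}\label{lower}
v(k,t)\geq\binom{t+k-2}{k-1}+t+k-2.
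\end{equation}
\end{example}

For $k=3$ the right hand side is $\binom{t+2}{2}$. In 1972 Szemer\'edi and Petruska \cite{SP} conjectured, in the form of Corollary \ref{cliques} below, that this is the true value, and they proved the upper bound $8t^2+3t$. It was lowered to $2t^2+t$ by Gy\'arf\'as, Lehel and Tuza \cite{GLT} and to $\frac34t^2+t+1$ by Tuza (cf. \cite{KL}). Using skew Bollob\'as systems, K\'ezdy and Lehel \cite{KL} obtained $\binom{t+2}{2}+O(t^{5/3})$. The conjecture has also been verified for a few small values of $t$, and Example \ref{ex} was expected to be the only extremal one for $t\geq 4$ (cf. \cite{JKL}). Our main result settles both questions.

\begin{thm}\label{main}
Suppose that $\cH$ is a $\tau$-critical $3$-graph with $\tau(\cH)=t$. Then
$$
|V(\cH)|\leq\binom{t+2}{2}.
$$
Equality holds iff $\cH=G^+$, where $G=K_{t+1}$, or $t=2$ and $G=2K_2$, or $t=3$ and $G=C_5$.
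\end{thm}

A {\em clique} of a triple system is a set all of whose triples belong to the system.

\begin{cor}\label{cliques}
Suppose that the largest cliques of a triple system on $n\geq 1$ points have $n-t$ elements, and that no point lies in all of them. Then $n\leq\binom{t+2}{2}$.
\end{cor}

For fixed $k$ it was shown in \cite{GLT} that $v(k,t)$ has order of magnitude $t^{k-1}$. Tuza \cite{T} asked if (\ref{lower}) is an equality for $t\geq k$, or is at least asymptotically sharp. Recently Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{I} found the asymptotics of $v(k,t)$ for $t\leq k+1$ and $k\to\infty$. We obtain the exact value for every $k$ and all large $t$.

\begin{thm}\label{main2}
Let $k\geq 4$ and $t\geq t_0(k)$. Then
$$
v(k,t)=\binom{t+k-2}{k-1}+t+k-2,
$$
and Example \ref{ex} is the only extremal $k$-graph.
\end{thm}

The range $4\leq k\leq t<t_0(k)$ remains open. Both theorems start from a reduction, valid for all parameters, which lowers the uniformity by one.

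\begin{thm}\label{red}
Let $k\geq 3$ and let $\cH$ be a $\tau$-critical $k$-graph with $\tau(\cH)=t$. Then there is a $(t-1)$-separated $(k-1)$-graph $\cG$ with
$$
|V(\cH)|\leq\varphi(\cG),
$$
such that in case of equality $\cH$ contains a copy of $\cG^+$.
\end{thm}

Gy\'arf\'as and Lehel \cite{GL} proved $\varphi(G)\leq\binom{t+2}{2}$ for $\tau$-critical graphs $G$ with $\tau(G)=t$. This is the case $\cH=G^+$ of Theorem \ref{main}. We need the same bound for all $(t-1)$-separated graphs. These can have about $t^2/4$ vertices rather than $2t$, and new cases of equality appear. Write $aK_{1,\mu}$ for the disjoint union of $a$ stars with $\mu$ edges each.

\begin{thm}\label{graph}
Every $(t-1)$-separated graph $G$ satisfies $\varphi(G)\leq\binom{t+2}{2}$. Equality holds only for $K_{t+1}$, for $C_5$ if $t=3$, and for $aK_{1,\mu}$ with $a+\mu=t+1$ and $a\in\{\mu,\mu+1\}$.
\end{thm}

For higher uniformity we use a stability theorem. Let us call $\delta=\binom{r+b}{r}-|\cG|$ the {\em deficiency} of a $b$-separated $r$-graph $\cG$.

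\begin{thm}\label{stab}
For every $r\geq 2$ there is a constant $C=C(r)$ with the following property. If $b\geq1$ and $\cG$ is a $b$-separated $r$-graph of deficiency $\delta$, then some set of $r+b$ points contains all but at most $C\delta$ edges of $\cG$.
\end{thm}

Section 2 contains three short lemmas. Theorem \ref{red} is proved in Section 3, and Section 4 completes the case $k=3$. Section 5 is devoted to Theorem \ref{stab}. In Section 6 we deduce Theorem \ref{main2} and close with a conjecture.

\section{Preliminaries}

\begin{lemma}\label{link}
In a $b$-separated $r$-graph any set $Z$ of $r-j$ vertices lies in at most $\binom{j+b}{j}\leq(b+1)^j$ edges.
\end{lemma}

\begin{proof}
Apply Theorem \ref{Boll} to the pairs $(A\setminus Z,B_A)$ with $Z\subseteq A$.
\end{proof}

A set $S\subseteq V(\cH)$ is {\em strongly stable} if no edge contains two of its elements. For such a set put $\Gamma(S)=\{E\setminus S: E\in\cH,\ E\cap S\neq\emptyset\}$. The next lemma follows from a result of Gy\'arf\'as, Lehel and Tuza \cite{GLT}. We include a proof.

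\begin{lemma}\label{Hall}
Let $k\geq2$. If $S$ is strongly stable in a $\tau$-critical $k$-graph $\cH$, then $|\Gamma(S)|\geq|S|$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. If $v\in E\in\cH$, then $v$ together with a minimum cover of $\cH-E$ is a minimum cover of $\cH$. So some minimum cover $T$ meets $S$. Let $\cU$ consist of the members of $\Gamma(S)$ disjoint from $T$. Adding one point of each of them to $T\setminus S$ produces a cover of $\cH$, whence $|\cU|\geq|S\cap T|$. All members of $\Gamma(S\setminus T)$ meet $T$. Therefore $|\Gamma(S)|\geq|\cU|+|\Gamma(S\setminus T)|\geq|S|$.
\end{proof}

In Section 6 we need a version of Theorem \ref{Boll} in which the sets may contain one another. It follows by the permutation method of Lubell \cite{Lu} and Katona \cite{K}.

\begin{lemma}\label{nested}
Let $r\geq 2$, let $\cA$ be an $r$-graph and $\cQ$ an $(r-1)$-graph. Suppose that for each $Y\in\cA\cup\cQ$ a set $B'_Y$ is disjoint from $Y$ and meets every member of $\cA\cup\cQ$ not contained in $Y$. Let $\nu(A)$ be the number of members of $\cQ$ contained in $A$. Then
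$$
\sum_{Q\in\cQ}\binom{r-1+|B'_Q|}{r-1}^{-1}+\sum_{A\in\cA}\Big(1-\frac{\nu(A)}{r}\Big)\binom{r+|B'_A|}{r}^{-1}\leq 1.
$$
\end{lemma}

\begin{proof}
Order the points at random. To $Y$ assign the event that all of $Y$ precedes all of $B'_Y$. For $Y\in\cA$ require also that $Y$ minus its last point is not in $\cQ$. The summands are the probabilities of these events, so it suffices to see that they are disjoint.

If neither of $Y,Z$ contains the other, then $B'_Y$ meets $Z$ and $B'_Z$ meets $Y$, so the two events are incompatible. If $A=Q+a$, then $a\in B'_Q$. Thus the event of $Q$ makes $a$ the last point of $A$, which excludes the event of $A$.
\end{proof}

\section{The proof of Theorem \ref{red}}

We would like to find edges of $\cH$ whose union is $V(\cH)$ and no two of which share $k-1$ vertices. This is possible up to one kind of exception.

\begin{definition}
Let $Q$ be a $(k-2)$-set and let $x_1,\ldots,x_{2s+1}$, $s\geq1$, be distinct points outside $Q$. The $2s+1$ sets $Q\cup\{x_i,x_{i+1}\}$, with cyclic indices, form a {\em wheel} with {\em hub} $Q$ and {\em rim} $\{x_1,\ldots,x_{2s+1}\}$. A {\em frame} is a family $\cF\subseteq\cH$, partitioned into wheels and further edges called {\em plain}, such that
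\begin{itemize}
\item[(i)] the rim of a wheel meets no edge of $\cF$ outside that wheel;
\item[(ii)] any two plain edges share at most $k-2$ vertices.
\end{itemize}
\end{definition}

The analogue of the next lemma for graphs is Tutte's theorem on perfect $2$-matchings \cite{Tut}, and the proof is modelled on the alternating trees of matching theory.

\begin{lemma}\label{frame}
There is a frame $\cF$ with $V(\cF)=V(\cH)$.
\end{lemma}

\begin{proof}
Call a frame {\em optimal} if it has the largest possible number of vertices.

\begin{claim}\label{swap}
Let $\cF$ be optimal, $w\notin V(\cF)$ and $w\in E\in\cH$. Then $\cF$ has a plain edge $F=E-w+u$ such that $u$ has degree one in $\cF$. Moreover $\cF-F+E$ is an optimal frame.
\end{claim}

To see this, for each wheel whose rim meets $E$ choose a rim vertex $x\in E$. Replace that wheel by those $s$ of its edges which pair up the other $2s$ rim vertices, and declare them plain. We get a frame $\cF'$ with $V(\cF')\cup E\supseteq V(\cF)+w$, none of whose rims meets $E$.

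By optimality $E$ cannot be added to $\cF'$ as a plain edge. So some plain edge $F=E-w+u$ of $\cF'$ contains $E-w$. A chosen vertex $x$ would lie in $E-w$ but not in $V(\cF')$, hence there was none and $\cF'=\cF$. By (ii) no other plain edge contains $E-w$, so $\cF-F+E$ is a frame. It has the new vertex $w$, and must therefore have lost $u$. The claim follows.

\medskip
Suppose now that the optimal frames miss a vertex. An {\em alternating tree} consists of a tree on a non-empty set $S\subseteq V(\cH)$, a $(k-1)$-set $P_e$ for each edge $e$ of the tree, and a family $\cF_0\subseteq\cH$, subject to three conditions.
\begin{itemize}
\item The sets $P_e$ and the members of $\cF_0$ are disjoint from $S$.
\item $P_e+v\in\cH$ for both ends $v$ of $e$.
\item For $w\in S$ let $\cF_w$ consist of $\cF_0$ and the sets $P_e+v$, where $v$ is the end of $e$ farther from $w$. Then $\cF_w$ is an optimal frame in which these sets are plain.
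\end{itemize}
In $\cF_w$ the vertex $w$ has degree zero and every other vertex of $S$ has degree one. Hence all the $\cF_w$ are isomorphic, and it is enough to check the last condition for one $w$. Alternating trees with $|S|=1$ exist. Choose one with $|S|$ maximal.

Assume first that $S$ is strongly stable. As the tree has $|S|-1$ edges, Lemma \ref{Hall} gives an edge $P+w\in\cH$ with $w\in S$, $P\cap S=\emptyset$ and $P\neq P_e$ for all $e$. By Claim \ref{swap} the frame $\cF_w$ has a plain edge $P+u$ with $u$ of degree one. By the choice of $P$ this edge lies in $\cF_0$. Remove it from $\cF_0$, attach $u$ to $w$ in the tree, and put $P_{uw}=P$. This leaves $\cF_w$ unchanged and gives a larger alternating tree, a contradiction.

So some $E\in\cH$ contains two vertices $v_0,v_s$ of $S$. Let $v_0,v_1,\ldots,v_s$ be the path joining them in the tree, and write $P_i=P_{v_{i-1}v_i}$. For $i\geq1$ the only edge of $\cF_{v_0}$ through $v_i$ is $P_i+v_i$. Claim \ref{swap}, applied to $\cF_{v_0}$, $v_0$ and $E$, therefore shows that
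$$
E=Q\cup\{v_0,v_s\},\qquad P_s=Q+x_s,
$$
where $x_s$ has degree one in $\cF_{v_0}$. Exchanging $P_s+v_s$ for $E$ gives an optimal frame which misses $x_s$.

We continue down the path. Suppose that $i\geq 2$, that $P_j=Q+x_j$ for $j\geq i$, and that the current frame misses $x_i$. Apply Claim \ref{swap} to $x_i$ and the edge $P_i+v_{i-1}$. The only edge of the current frame through $v_{i-1}$ is still $P_{i-1}+v_{i-1}$. Hence $P_{i-1}=Q+x_{i-1}$, where $x_{i-1}$ has degree one in the current frame. The sets $P_j$ are distinct by (ii), so $x_{i-1}$ lies in none of the edges exchanged earlier. Thus it has degree one in $\cF_{v_0}$ too. After the next exchange the frame misses $x_{i-1}$.

In the end we find that $v_0,x_1,v_1,\ldots,x_s,v_s$, in this cyclic order, is the rim of a wheel in $\cH$ with hub $Q$. The only edges of $\cF_{v_0}$ meeting this rim are the $P_i+v_i$. Replacing them by the wheel gives a frame on $V(\cF_{v_0})+v_0$, contrary to optimality.
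\end{proof}

Take $\cF$ from Lemma \ref{frame}. As a subfamily of $\cH$ it is $(t-1)$-separated. We eliminate its wheels one at a time. A wheel with hub $Q$ and $2s+1$ rim vertices is replaced by the sets $Q\cup Y_0,\ldots,Q\cup Y_s$, where the $Y_j$ are disjoint pairs of new vertices. This increases the number of vertices by one.

The family stays $(t-1)$-separated. Let $E$ be an edge outside the wheel. If $B_E$ meets $Q$, we keep it. Otherwise it covers the odd cycle on the rim, so it has at least $s+1$ rim vertices, and we exchange these for one point of each $Y_j$. For the new edge $Q\cup Y_j$ we start from $B_E$, where $E$ is any edge of the wheel. This set avoids $Q$ and covers a path of $2s$ edges on the rim. So it has at least $s$ rim vertices, which we exchange for one point of each $Y_i$ with $i\neq j$. By (i), the other edges are met as before.

Next we delete edges as long as this is possible without losing a vertex. In the resulting family $\cF^*$ every edge $E$ has a vertex $v_E$ of degree one, and any two edges share at most $k-2$ vertices. Hence the sets $E-v_E$ are distinct, and they form a $(k-1)$-graph $\cG$ with $\cF^*=\cG^+$. If $B_E$ contains $v_F$, replace it by a point of $(F-v_F)\setminus E$, which exists because $|E\cap F|\leq k-2$. This shows that $\cG$ is $(t-1)$-separated.

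Finally $\varphi(\cG)=|V(\cF^*)|\geq|V(\cH)|$. In case of equality there were no wheels, and $\cF^*\subseteq\cH$. \qed

\section{The proofs of Theorem \ref{graph} and Theorem \ref{main}}

We begin with Theorem \ref{graph}. The listed graphs have $\varphi=\binom{t+2}{2}$. So we assume $\varphi(G)\geq\binom{t+2}{2}$ and show by induction on $t$ that $G$ is on the list. A $0$-separated graph has at most one edge, and a $1$-separated graph is a triangle or has at most two edges. This settles $t\leq 2$. Let $t\geq3$.

Write $N(x)$ and $d(x)$ for the neighbourhood and the degree of $x$. A {\em leaf} is a vertex of degree one, and its edge is {\em pendant}. For an edge $xy$ put $U_{xy}=N(x)\cup N(y)$. This set contains $x$ and $y$, and its other elements lie in $B_{xy}$. Therefore
\begin{equation}\label{U}
|U_{xy}|\leq t+1,\quad\mbox{and in case of equality $U_{xy}$ is a cover of $G$.}
\end{equation}

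We use an operation which goes back to Erd\H{o}s, Hajnal and Moon \cite{EHM}. Let $G/xy$ consist of the edges of $G$ avoiding $x$ and $y$, together with edges from a new vertex $z$ to the common neighbours of $x$ and $y$.

This graph is $(t-2)$-separated. Indeed, let $e$ be an edge avoiding $x$ and $y$. If $B_e$ contains both of them, replace them by $z$. Otherwise $B_e$ contains one of them and all neighbours of the other, and we drop the one it contains. For an edge $zw$ we use $B_{yw}-x$, noting that $x\in B_{yw}$.

Let $\lambda$ be the number of leaves in $U_{xy}\setminus\{x,y\}$. Put $\eps=0$ if $xy$ lies in a triangle, and $\eps=1$ otherwise. The operation reduces the number of edges by $|U_{xy}|-1$ and the number of vertices by $1+\lambda+\eps$. We call
\begin{equation}\label{loss}
\varphi(G)-\varphi(G/xy)=|U_{xy}|+\lambda+\eps
\end{equation}
the {\em loss} of $xy$. By induction $\varphi(G/xy)\leq\binom{t+1}{2}$, so every loss is at least $t+1$.

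\medskip\noindent
{\bf Case 1.} {\em Every edge has loss at least $t+2$.}

An isolated edge has loss $3$, so there is none. Let $\mu(y)$ be the number of leaves adjacent to $y$, and let $A=\{y:\mu(y)>0\}$. Then $A$ contains no leaf. Applying (\ref{loss}) to a pendant edge we get
\begin{equation}\label{leafy}
d(y)+\mu(y)\geq t+1\qquad\mbox{for } y\in A.
\end{equation}
If $y,y'\in A$ were adjacent, with $\mu(y)\leq\mu(y')$, then $|U_{yy'}|\geq d(y)+1+\mu(y')\geq t+2$ would contradict (\ref{U}). Thus $A$ is independent.

An edge $xy$ disjoint from $A$ has $\lambda=0$. By (\ref{U}) and (\ref{loss}) it lies in no triangle, and
\begin{equation}\label{tight}
d(x)+d(y)=t+1,\qquad U_{xy}\mbox{ is a cover of }G.
\end{equation}
Every triangle would have an edge disjoint from $A$. So $G$ is triangle-free, and by (\ref{U}) the degrees of any two adjacent vertices add up to at most $t+1$.

Suppose first that $A$ is a cover, and put $a=|A|$. For a pendant edge $e$ at $y\in A$ the set $B_e$ contains $d(y)-1$ neighbours of $y$. It needs $a-1$ further points for the pendant edges at the other vertices of $A$. Hence $d(y)\leq t+1-a$ and
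$$
\varphi(G)\leq\sum_{y\in A}(1+2d(y))\leq\frac{2a(2t+3-2a)}{2}\leq\binom{t+2}{2}.
$$
Equality must hold throughout. So $G=aK_{1,t+1-a}$ with $2a\in\{t+1,t+2\}$, which is on the list.

From now on let $xy$ be an edge disjoint from $A$. We show that $A$ is empty. Let $p\in A$. The cover $U_{xy}$ meets a pendant edge at $p$ but does not contain its leaf, so $p$ is adjacent to $x$, say. As $x$ is not a leaf, $d(p)>\mu(p)$, and (\ref{leafy}) gives $d(p)>(t+1)/2$. Hence $d(x)<(t+1)/2<d(y)$. If $y$ had a neighbour in $A$, the same argument would give $d(y)<(t+1)/2$. So every edge $yw$ is disjoint from $A$. Then $p\in U_{yw}$, and $p$ is adjacent to $w$. Thus $d(p)\geq d(y)+\mu(p)$, and $d(x)+d(p)>t+1$, a contradiction.

Now (\ref{tight}) holds for all edges, and $G$ is connected. A triangle-free graph on $t+1$ vertices has $\varphi<\binom{t+2}{2}$, so there is a vertex $o\notin U_{xy}$. Its neighbours lie in $P\cup Q$, where $P=N(x)-y$ and $Q=N(y)-x$. Say it has one in $P$. Then (\ref{tight}) gives $d(o)=d(x)>|P|$. So $o$ has a neighbour in $Q$ as well, and $d(o)=d(y)$. It follows that $G$ is regular of degree $d=(t+1)/2$.

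Let $o$ have $i$ neighbours in $P$ and $j=d-i$ in $Q$. If $u\in P\cap N(o)$ and $w\in Q\setminus N(o)$, then the cover $U_{ou}$ can meet the edge $yw$ only if $uw\in G$. Since $|Q\setminus N(o)|=i-1$, this gives $i(i-1)$ edges between $P$ and $Q$. By symmetry there are $j(j-1)$ others. So $U_{xy}$ spans at least
$$
2d-1+i(i-1)+j(j-1)\geq\tfrac12d^2+d-1
$$
edges. It is a cover with degree sum $2d^2$, whence $|G|\leq\frac32d^2-d+1$ and
$$
\varphi(G)=\Big(1+\frac2d\Big)|G|\leq\frac32d^2+2d\leq 2d^2+d=\binom{t+2}{2}.
$$
Equality forces $d=2$, $t=3$ and $G=C_5$.

\medskip\noindent
{\bf Case 2.} {\em Some edge $xy$ has loss $t+1$.}

By induction $G'=G/xy$ is on the list for $t-1$. Let $c=|N(x)\cap N(y)|$. Let $W_x$ be the set of neighbours of $x$ outside $N(y)+y$, define $W_y$ symmetrically, and put $W=W_x\cup W_y$. Then (\ref{loss}) reads
\begin{equation}\label{W}
|W|+\lambda+\max\{c,1\}=t-1,\qquad\mbox{where }\lambda\leq|W|.
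\end{equation}
If $W=\emptyset$, then $z$ has degree $c=t-1$ in $G'$. So $G'=K_t$ and $G=K_{t+1}$.

Let $W\neq\emptyset$. For $w\in W_x$ the set $B_{xw}-y$ is a cover of $G'$ with at most $t-2$ elements. It contains $W_x-w$ and avoids $w$ and $z$. The symmetric statement holds for $w\in W_y$. Thus $\tau(G')\leq t-2$, which leaves only $G'=aK_{1,\mu}$ with $a+\mu=t$ and $a\geq\mu\geq2$. A cover of this graph with at most $t-2$ elements contains the centres of all $a$ stars. Consequently neither $z$ nor any vertex of $W$ is a centre, and
$$
c\leq 1,\qquad |W_x|\leq\mu-1,\qquad|W_y|\leq\mu-1.
$$
Now (\ref{W}) becomes $|W|+\lambda=a+\mu-2$.

Suppose that $c=1$, so that $z$ is a leaf of $G'$ at some centre $q$. The set $B_{xq}$ contains $y$, the $\mu-1$ other leaves of this star, and a point of each other star. These are already $t-1$ points, so the last $a-1$ of them are centres and there are no more. As $W_x\subseteq B_{xq}$, the set $W_x$ lies among those $\mu-1$ leaves, and so does $W_y$. Then $\lambda=0$ and $|W|\leq\mu-1<a+\mu-2$, a contradiction.

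So $c=0$. For $e\in G'$ the same count shows that $B_e$ consists of one of $x,y$, the other leaves of the star of $e$, and the other centres. Hence $W_x$ or $W_y$ lies among these leaves. If both sets were non-empty, then, as $a\geq2$, they would lie in two different stars, and an edge $e$ meeting $W_x$ would violate this. So we may assume $W_y=\emptyset$. Then $a+\mu-2=|W_x|+\lambda\leq2\mu-2$ forces $a=\mu$ and $\lambda=|W_x|=\mu-1$. Thus $G=(\mu+1)K_{1,\mu}$, and Theorem \ref{graph} is proved. \qed

\begin{proof}[Proof of Theorem \ref{main}]
The inequality follows from Theorems \ref{red} and \ref{graph}, and the $3$-graphs in the statement attain it. In case of equality $\cH$ contains $G^+$ with $V(G^+)=V(\cH)$, for a graph $G$ listed in Theorem \ref{graph}. If $\tau(G)=t$, then $\cH=G^+$ by criticality. This gives the stated cases.

It remains to exclude $G=aK_{1,\mu}$ with $a+\mu=t+1$ and $a\geq\mu\geq2$. Let $A$ be the set of centres. For $y\in A$ let $Z_y$ consist of the $2\mu$ other vertices of the edges of $G^+$ through $y$. Since $a<t$, some $E\in\cH$ avoids $A$. Since $a\geq2$, there is a $y$ with $|E\cap Z_y|\leq1$. Choose $F\in G^+$ through $y$ with $E\cap Z_y\subseteq F$. A set of at most $t-1$ points which avoids $F$ and covers $G^+-F$ consists of $A-y$ and $\mu-1$ points of $Z_y\setminus F$. So it misses $E$. This contradicts the fact that $\cH$ is $(t-1)$-separated.
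\end{proof}

\begin{proof}[Proof of Corollary \ref{cliques}]
The triples missing from the system form a $3$-graph with covering number $t\geq1$, and each of the $n$ points lies in one of its minimum covers. Take a $\tau$-critical subfamily $\cH$ with $\tau(\cH)=t$. These covers are minimum covers of $\cH$, so they lie in $V(\cH)$. Now apply Theorem \ref{main}.
\end{proof}

\section{The proof of Theorem \ref{stab}}

Put $D=\binom{r+b}{r}$. Implied constants in this section depend only on $r$. We may assume $|\cG|\geq D/2$, since otherwise $|\cG|<\delta$. Adding new points we may also assume $|B_A|=b$ for all $A\in\cG$.

Call a triple $(A,a,y)$ with $a\in A\in\cG$ and $y\in B_A$ {\em defective} if $A-a+y\notin\cG$.

\begin{claim}\label{def}
There are $O(b\delta)$ defective triples.
\end{claim}

\begin{proof}
Let the points arrive at independent uniform times in $[0,1]$. A set is {\em completed} when its last point arrives. Let $E(A)$ be the event that $A$ is completed before any point of $B_A$ arrives. On this event $A$ is completed strictly before every other edge. So the events $E(A)$ are disjoint. Each has probability $1/D$, and the probability that none occurs is $\delta/D$.

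Put $\theta=2^{-r-2}/b$ and call a point {\em early} if it arrives by time $\theta$. For a defective triple let $E(A,a,y)$ be the event that
\begin{itemize}
\item[(i)] all points of $A+y$ are early, and $a$ is the last of them;
\item[(ii)] no point of $B_A-y$ is early;
\item[(iii)] there is no edge $A'\not\subseteq A+y$ with $A'\cap B_A=\{y\}$ such that all points of $A'\setminus(A+y)$ are early.
\end{itemize}
The three conditions concern disjoint sets of points. The first has probability $\theta^{r+1}/(r+1)$ and the second at least $1/2$. For the third we group the edges $A'$ according to $A'\cap(A+y)$, which takes at most $2^r$ values. By Lemma \ref{link}, a group with $|A'\setminus(A+y)|=j\geq1$ violates (iii) with probability at most $(2b\theta)^j\leq2^{-r-1}$. So (iii) has probability at least $1/2$, and $E(A,a,y)$ has probability $\Omega(b^{-r-1})$.

On this event every edge completed by time $\theta$ lies in $A+y$. It contains $a$, because the triple is defective. So there are at most $r$ such edges, and all of them are completed when $a$ arrives. In particular no $E(A')$ with $A'\neq A$ occurs. Neither does $E(A)$, as $y$ precedes $a$. Moreover an outcome lies in at most $r$ of the events $E(A,a,y)$, since the outcome and $A$ determine $a$ and $y$. Hence the probabilities of these events add up to at most $r\delta/D$. As $D\geq b^r/r!$, the claim follows.
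\end{proof}

For an $(r-1)$-set $Q$ let $N(Q)=\{y:Q+y\in\cG\}$. If $Q=A-a$ with $A\in\cG$, then $N(Q)\subseteq B_A+a$, and $b+1-|N(Q)|$ is the number of defective triples $(A,a,y)$.

Choose a uniformly random edge $A_0$ and write it as an $r$-tuple in a uniformly random order. For $i=1,\ldots,r$ delete the $i$-th entry of $A_{i-1}$, leaving a set $Q_i$, and put a uniformly random element of $N(Q_i)$ in its place to get $A_i$. Each step preserves the uniform distribution on ordered edges. So by Claim \ref{def} each of the variables
$$
\eps_i=1-\frac{|N(Q_i)|}{b+1}
$$
has expectation $O(\delta/D)$.

Let $X_i=A_i\cup B_{A_i}$, a set of $r+b$ points. Both $X_{i-1}$ and $X_i$ contain $Q_i\cup N(Q_i)$, whence $|X_i\setminus X_{i-1}|\leq(b+1)\eps_i$. It follows that
\begin{equation}\label{couple}
|N(Q_i)\cap X_0|\geq(b+1)(1-\eps_1-\ldots-\eps_i).
\end{equation}

Run a second walk from $A_0$ by the same rule, but in the complete $r$-graph on $X_0$. If the two walks agree before step $i$, then each of them chooses any given point of $N(Q_i)\cap X_0$ with probability at least $1/(b+1)$. By (\ref{couple}) they can be coupled so that they separate at this step with conditional probability at most $\eps_1+\ldots+\eps_i$. Hence the second walk ends outside $\cG$ with probability $O(\delta/D)$. Fix an ordered edge $A_0$ for which this bound holds conditionally.

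The second walk now has $(b+1)^r\leq r!D$ equally likely trajectories. Every $r$-set $P\subseteq X_0$ is the end of one of them: keep the entries lying in $P$ and replace the others by the elements of $P\setminus A_0$. Thus only $O(\delta)$ of the $D$ subsets of $X_0$ of size $r$ are missing from $\cG$. Since $|\cG|\leq D$, only $O(\delta)$ edges of $\cG$ are not contained in $X_0$. \qed

\begin{remark}
The linear dependence on $\delta$ cannot be improved. Let $|Y|=b\geq r$ and $\cG=\binom Yr\cup\binom{Y}{r-1}^+$. This $r$-graph is $b$-separated and has deficiency $O(b^{r-1})$, while every set of $r+b$ points fails to contain $\Omega(b^{r-1})$ of its edges as $b\to\infty$.
\end{remark}

\section{Hypergraphs of higher uniformity}

Our aim is the following counterpart of Theorem \ref{graph}.

\begin{thm}\label{high}
Let $r\geq3$ and $b\geq b_0(r)$. Suppose that $\cG$ is a $b$-separated $r$-graph of deficiency $\delta$. Then
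$$
\varphi(\cG)\leq\binom{r+b}{r}+r+b-\frac{\delta}{40}.
$$
\end{thm}

In the opposite range $r\geq b$, $r\to\infty$, the number of pairs plus the number of points was estimated asymptotically in \cite{I}. As is done there, we treat vertices of small and large degree separately.

Fix $r\geq3$, take $C$ from Theorem \ref{stab} and put $K=\lceil20rC\rceil$. Call a vertex of $\cG$ {\em light} if its degree is at most $K$. Again $D=\binom{r+b}{r}$ and implied constants depend only on $r$. Throughout, $b$ is sufficiently large.

\begin{lemma}\label{two}
Only $O(\delta/b)$ edges contain two or more light vertices.
\end{lemma}

\begin{proof}
In each such edge $A$ mark two light vertices $x_A,y_A$. Draw an arc from $A$ to every other such edge containing $x_A$ or $y_A$. The out-degrees are less than $2K$, so the underlying graph is $4K$-colourable. Let $\cM$ be a largest colour class.

Delete from $\cG$ all edges containing $x_A$ or $y_A$ for some $A\in\cM$. There are at most $2K|\cM|$ of them. Then add, for each $A\in\cM$, the $b$ sets $A-y_A+z_{A,j}$, $1\leq j\leq b$, where the $z_{A,j}$ are new points.

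For $F\in\cG$ obtain $B^*_F$ from $B_F$ by replacing each $y_A\in B_F$, $A\in\cM$, with $x_A$. Pair each remaining edge $F$ of $\cG$ with $B^*_F$. Pair $A-y_A+z_{A,j}$ with $B^*_A\cup\{z_{A,i}:i\neq j\}$, a set of fewer than $2b$ points. Since no member of $\cM$ contains a vertex marked in another member, this is a Bollob\'as system. Theorem \ref{Boll} and $\binom{r+2b}{r}\leq2^rD$ give
$$
|\cG|-2K|\cM|+2^{-r}b|\cM|\leq D.
$$
Hence $|\cM|=O(\delta/b)$.
\end{proof}

\begin{lemma}\label{one}
Let $L$ be a strongly stable set of light vertices. Then $|L|\leq\frac9{10}\delta$.
\end{lemma}

\begin{proof}
Let $\cA$ be the family of edges avoiding $L$, and let $\ell=|\cG|-|\cA|\geq|L|$. For an $(r-1)$-set $Q$ disjoint from $L$ let $\mu(Q)$ be the number of edges $Q+x$ with $x\in L$. Call $Q$ a {\em base} if $\mu(Q)>0$. Then $\sum_Q\mu(Q)=\ell$. Put $n=r+b$ and $u(Q)=\mu(Q)/n$. By Lemma \ref{link} we have $u(Q)<1$.

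Define $g(u)=u(1-u)^{r-1}$ for $0\leq u\leq1/r$ and $g(u)=g(1/r)$ for $u\geq1/r$. This function is concave, and on $[0,1]$ it satisfies
\begin{equation}\label{g}
\max\{u(1-u)^{r-1},\,g(1)u\}\leq g(u)\leq u.
\end{equation}
Let $\rho=11/5$. Form a random family $\cQ$ by including each base $Q$ independently with probability
$$
\alpha(Q)=\rho r\,g(u(Q))\leq\rho\Big(1-\frac1r\Big)^{r-1}\leq\frac{44}{45}.
$$
The last inequality uses $r\geq3$. We shall apply Lemma \ref{nested} to $\cA$ and $\cQ$.

For a base $Q$ put $B_Q=B_{Q+x}$, where $Q+x$ is a fixed edge with $x\in L$. Now let $Y$ be a base or a member of $\cA$, and put $\lambda_Y=|B_Y\cap L|$. Let $R_Y$ be the number of those $Q\in\cQ$ which are disjoint from $B_Y$ and not contained in $Y$. Obtain $B'_Y$ from $B_Y\setminus L$ by adding a point of $Q\setminus Y$ for each such $Q$. Then the hypothesis of Lemma \ref{nested} holds, and $|B'_Y|\leq b-\lambda_Y+R_Y$.

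If a base $Q\not\subseteq Y$ is disjoint from $B_Y$, then all $\mu(Q)$ edges $Q+x$ with $x\in L$ have $x\in B_Y\cap L$. At most $K\lambda_Y$ edges meet $B_Y\cap L$. By (\ref{g}) we get
$$
\mathbb E R_Y\leq\eta\lambda_Y,\qquad\mbox{where }\eta=\frac{\rho rK}{n}=O(1/b).
$$
Note that $R_Y$ is independent of the choices made for the bases contained in $Y$, and that $x\mapsto\binom{j+x}{j}^{-1}$ is convex and decreasing for $x\geq0$.

Multiply the inequality of Lemma \ref{nested} by $D$, take expectations and apply Jensen's inequality. Using $\frac{b+i}{b+i-s}\geq\frac{n}{n-s}$ for $1\leq i\leq r$ and $0\leq s\leq b$, we obtain
\begin{equation}\label{mean}
\sum_{Q\ \mathrm{base}}\frac{\rho n\,g(u(Q))}{(1-s_Q)^{r-1}}+\sum_{A\in\cA}\frac{1-\bar\alpha(A)}{(1-s_A)^r}\leq D.
\end{equation}
Here $s_Y=(1-\eta)\lambda_Y/n$, and $\bar\alpha(A)=\frac1r\sum\alpha(Q)$, summed over the bases $Q\subset A$.

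Consider a term of the first sum and write $u=u(Q)$. Since $\lambda_Q\geq\mu(Q)-1$, we have $s_Q\geq u-2\eta$. By (\ref{g}),
$$
u(1-s_Q)^{r-1}\leq u(1-u)^{r-1}+O(\eta u)\leq(1+O(\eta))g(u).
$$
So this term is at least $(\rho-O(\eta))\mu(Q)$, and the first sum is at least $(\rho-O(\eta))\ell$.

For the second sum put $\sigma_A=\sum_{Q\subset A}u(Q)$ and $\beta_A=(1-\bar\alpha(A))^{1/r}$. Clearly $\beta_A\geq1/45$. We claim that $\beta_A\geq1-\sigma_A$. We may assume $\sigma=\sigma_A\leq1$. Then $(1-\sigma/r)^{r-1}$ is non-increasing in $r$, since its logarithmic derivative is at most $\ln(1-\sigma/r)+\sigma/r\leq0$. By the concavity of $g$ and $\rho<9/4$,
\begin{align*}
\bar\alpha(A)&\leq\rho\sigma\Big(1-\frac\sigma r\Big)^{r-1}\leq\frac{\sigma(3-\sigma)^2}{4}\\
&=1-(1-\sigma)^3-\frac34\sigma(1-\sigma)^2\leq1-(1-\sigma)^r,
\end{align*}
as claimed.

If $Q\subset A$, $x\in L$ and $Q+x\in\cG$, then $x\in B_A$. Hence $\lambda_A\geq n\sigma_A-p_A$, where $p_A$ counts the unordered pairs of edges $Q+x$, $Q'+x$ with $x\in L$ and $Q\cup Q'=A$. With $\xi_A=\eta\sigma_A+p_A/n$ this gives $1-s_A\leq1-\sigma_A+\xi_A\leq\beta_A+\xi_A$. So the term of $A$ in (\ref{mean}) is at least
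$$
\Big(\frac{\beta_A}{\beta_A+\xi_A}\Big)^r\geq1-45r\xi_A.
$$
Each base lies in at most $b+1$ edges, whence $\sum_A\sigma_A\leq\ell$. A pair counted by $p_A$ determines $A$, whence $\sum_Ap_A\leq K\ell$. Thus the second sum is at least $|\cA|-O(\eta\ell)$.

Since $|\cA|=D-\delta-\ell$, inequality (\ref{mean}) yields $\big(\frac65-O(1/b)\big)\ell\leq\delta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $X$ be the set of $r+b$ points given by Theorem \ref{stab}. At most $rC\delta/K\leq\delta/20$ vertices outside $X$ are not light. By Lemma \ref{two}, at most $\delta/40$ light vertices share an edge with another light vertex. The remaining light vertices form a strongly stable set, to which Lemma \ref{one} applies. Altogether
$$
|V(\cG)|\leq r+b+\Big(\frac1{20}+\frac1{40}+\frac9{10}\Big)\delta=r+b+\frac{39}{40}\delta.
$$
It remains to add $|\cG|=D-\delta$.
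\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorems \ref{red} and \ref{high}, with $r=k-1$ and $b=t-1$, show that (\ref{lower}) is an equality. Let $\cH$ be extremal and take $\cG$ from Theorem \ref{red}. Then $\delta=0$ and $|V(\cG)|=r+b$, so $\cG$ is complete. Moreover $\cH$ contains $\cG^+$. As $\tau(\cG^+)=t$, criticality gives $\cH=\cG^+$.
\end{proof}

In contrast to Theorem \ref{graph}, some lower bound on $b$ is necessary in Theorem \ref{high}.

\begin{example}
Extend each of the six pairs of a $4$-element set to a triple in two ways, using twelve new vertices. The resulting $3$-graph is $3$-separated and has $\varphi=28>\binom63+6$.
\end{example}

So a bound for all separated families cannot by itself answer Tuza's question for every $t\geq k$. We expect, however, that it suffices as soon as $t/k$ is large.

\begin{conjecture}
There is an absolute constant $c$ such that every $b$-separated $r$-graph $\cG$ with $b\geq cr$ satisfies
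$$
|\cG|+|V(\cG)|\leq\binom{r+b}{r}+r+b.
$$
\end{conjecture}

By Theorem \ref{red} this would give equality in (\ref{lower}) for all $t>c(k-1)$.

\end{document}
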